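\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}
\title{A short proof that $SL(n,\Z)$ acts trivially on small homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof that, for $n>2$, the group $SL(n,\Z)$ has no
non-trivial continuous action on a mod $2$ homology sphere of dimension less
than $n-1$. Borel's formula reduces the problem to the inequalities
$n!>(n-1)!$ and $2^{n-1}-1>n-1$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The rays in $\mathbb{R}^{n}$ form a sphere of dimension $n-1$ on which
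$SL(n,\Z)$ acts faithfully. In this paper we show by a counting argument that
this dimension cannot be lowered.

\begin{theorem}\label{main}
Let $n>2$ and $r<n-1$, and let $X$ be an $r$-dimensional mod $2$ homology
sphere. Then every continuous action of $SL(n,\Z)$ on $X$ is trivial. In
particular, it factors through a finite group.
\end{theorem}

The last assertion is the main theorem of Parwani \cite{Parwani}, who also
conjectured that the action is trivial. He was motivated by Witte's theorem on
circle actions \cite{Witte} and by a conjecture of Farb and Shalen \cite{Farb}
in the Zimmer program. His argument combines two inductions over fixed sets
with the Margulis normal subgroup theorem. Zimmermann \cite{Zim1} added the
congruence subgroup property and obtained triviality for smooth actions.

Bridson and Vogtmann pointed out a gap in Parwani's argument for continuous
actions \cite[Remarks 4.16 and 4.17]{BV}. They proved Theorem \ref{main} in
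full, as a consequence of the same result for $\mathrm{SAut}(F_n)$. Their
proof is an induction on $n$ which passes to the fixed set of an involution.
Besides the global Smith theorem and a form of Borel's formula, it requires
local Smith theory to show that fixed sets are homology manifolds, an analysis
of fixed sets of codimension one, separate arguments for small $n$, and the
identification of a quotient with the simple group $SL(n,\Z_2)$.

What is new here is the proof. An elementary abelian $2$-group of
homeomorphisms of $X$ has at most $r+1\leq n-1$ distinguished characters,
called weights, and its normalizer permutes them. For the diagonal matrices
this gives an action of the symmetric group $S_n$ on fewer than $n$ objects.
Such an action has a kernel, and this forces the squares of the elementary
matrices to act trivially on $X$. The elementary matrices in one column then
act as an elementary abelian $2$-group. A weight of this group would have
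$2^{n-1}-1$ conjugates, so there are none, and the action is trivial.

There is no induction on $n$, and the only special case is a two-line
observation for $n=4$. We use no local Smith theory, no orientations, and no
theorem on the normal subgroups or quotients of $SL(n,\Z)$. The topological
input consists of three classical facts, stated at the start of section 3. The
manifold structure of $X$ enters only in Lemma \ref{irreducible}, so the proof
also covers spaces that are not homology manifolds.

Several ingredients have appeared before. Reading Borel's formula as a system
of weights is due to Hsiang \cite{Hsiang}. Mecchia and Zimmermann \cite{MZ}
and Zimmermann \cite{Zim2} combine the formula with conjugacy of subgroups to
study actions of finite simple groups. For $SL(3,\Z)$, Ye \cite{Ye} applies
the formula twice in succession, the second time to elementary matrices, as we
do for all $n$. Counting $S_n$-orbits of diagonal characters is a familiar
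device for linear representations (see \cite{Kielak}, for example).

Section 2 contains two matrix computations. In section 3 we introduce weights
and prove Theorem \ref{main}. In section 4 we note that the same proof applies
to acyclic manifolds.

\subsection*{Definitions and Notation}

Unless coefficients are shown, $H^*$ is \v{C}ech cohomology with coefficients
in $\Z_2=\Z/2\Z$, and $H^*_c$ is its version with compact supports. As in
\cite{Parwani}, an $r$-dimensional \textit{generalized manifold} is a locally
compact, finite-dimensional metric ANR $X$ whose groups $H^*(X,X-x;\Z)$, at
every point $x$, are those of $\mathbb{R}^r$. It is a \textit{mod $2$ homology
sphere} if also $H^*_c(X)\cong H^*(S^r)$.

A \textit{cohomology $r$-sphere} is any compact, finite-dimensional Hausdorff
space $X$ with $H^*(X)\cong H^*(S^r)$. No local condition is imposed, and the
empty set is a cohomology $(-1)$-sphere. We write $X^H$ for the fixed set of a
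group $H$. An \textit{elementary abelian $2$-group} is a group isomorphic to
$(\Z_2)^k$ for some integer $k\geq0$.

For $i\neq j$, let $e_{ij}$ be the elementary matrix obtained from the
identity $I$ by putting $1$ in position $(i,j)$. These matrices generate
$SL(n,\Z)$, by row reduction. With the convention $[a,b]=aba^{-1}b^{-1}$, we
have $[e_{ij},e_{jk}]=e_{ik}$ for distinct $i,j,k$. Elementary matrices with
the same first index commute.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Signed permutations and $SL(n,\Z)$}

Fix $n>2$. Let $W$ be the group of signed permutation matrices of determinant
$1$, and let $D$ be its diagonal subgroup, so that $W/D=S_n$. Let $d_{ij}\in D$
have the entry $-1$ exactly in the two places $i$ and $j$. If $w\in W$ has
underlying permutation $\sigma$, then
\begin{equation*}
wd_{ij}w^{-1}=d_{\sigma(i)\sigma(j)},\qquad
we_{ij}w^{-1}=e_{\sigma(i)\sigma(j)}^{\pm1},
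\end{equation*}
where the exponent is the product of the signs in columns $i$ and $j$ of $w$.
The sign in a third column can be used to adjust the determinant, so all the
$e_{ij}$ are conjugate in $SL(n,\Z)$.

The first lemma is a matrix version of a computation in
\cite[Proposition 3.1]{BV}.

\begin{lemma}\label{squares}
If a normal subgroup $N$ of $SL(n,\Z)$ contains an element $w\neq\pm I$ of
$W$, then it contains every $e_{ij}^2$.
\end{lemma}

\begin{proof}
By conjugacy it is enough to find one such square in $N$. If $w$ is diagonal,
choose places $i,j$ where its entries differ. Then
$e_{ij}^2=[e_{ij},w]\in N$. Otherwise its permutation $\sigma$ moves some $i$
to $j\neq i$. Choose $k\neq i,j$. Modulo $N$, the matrix $e_{ij}$ equals
$we_{ij}w^{-1}=e_{j\sigma(j)}^{\pm1}$, which commutes with $e_{jk}$. Hence
$e_{ik}=[e_{ij},e_{jk}]\in N$.
\end{proof}

The second lemma enlarges the subgroup $(\Z_2)^3$ used in
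\cite[Lemma 2.5]{Parwani}.

\begin{lemma}\label{four}
If $n=4$, then $W/\{\pm I\}$ contains a copy of $(\Z_2)^4$.
\end{lemma}

\begin{proof}
Let $V\subset W$ consist of the permutation matrices of $1$, $(12)(34)$,
$(13)(24)$ and $(14)(23)$. Each of these permutations takes any pair $\{i,j\}$
to itself or to its complement, so its matrix conjugates $d_{ij}$ to
$\pm d_{ij}$. Thus $V$ commutes with $D$ modulo $\pm I$, and
$DV/\{\pm I\}\cong (D/\{\pm I\})\times V\cong(\Z_2)^2\times(\Z_2)^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Actions on homology spheres}

We need three classical results. They can be found in
\cite[Theorem V.16.16]{Sheaf}, \cite[Theorem III.7.11]{Bredon} and
\cite[Theorem XIII.2.3]{Borel}, respectively. The first is a standard
consequence of Poincar\'e duality.

\begin{theorem}\label{top}
If $M$ is a connected $r$-dimensional generalized manifold, then
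$H^r_c(M)\cong\Z_2$, and $H^r_c(F)=0$ for every proper closed subset $F$ of
$M$.
\end{theorem}

\begin{theorem}[Smith]\label{smith}
If a finite $2$-group $H$ acts on a cohomology $r$-sphere $X$, then $X^H$ is a
cohomology $r(H)$-sphere for some integer $r(H)$ with $-1\leq r(H)\leq r$.
\end{theorem}

\begin{theorem}[Borel]\label{borel}
If an elementary abelian $2$-group $E$ acts on a cohomology $r$-sphere $X$,
then
\begin{equation}\label{formula}
r-r(E)=\sum_{H}\bigl(r(H)-r(E)\bigr),
\end{equation}
where $H$ runs over the subgroups of index $2$ in $E$.
\end{theorem}

As is well known, all the topology in Borel's formula lies in the case of two
commuting involutions. Indeed, suppose that $E$ has rank greater than $2$, put
$f(B)=r(B)-r(E)$, and choose $A\cong(\Z_2)^2$ in $E$, with subgroups
$C_1,C_2,C_3$ of order $2$. The formula for $A$ reads
$f(1)=f(C_1)+f(C_2)+f(C_3)-2f(A)$. For $B\neq1$, the formula for the smaller
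group $E/B$ acting on $X^B$ reads $f(B)=\sum_{H\supseteq B}f(H)$. Substitution
gives \eqref{formula}, because each $H$ contains either exactly one $C_i$ or
all of $A$.

Call a cohomology $r$-sphere \textit{irreducible} if none of its proper closed
subsets is a cohomology $r$-sphere.

\begin{lemma}\label{irreducible}
An $r$-dimensional mod $2$ homology sphere $X$ is an irreducible cohomology
$r$-sphere.
\end{lemma}

\begin{proof}
If $r=0$, then $X$ consists of two points. Let $r>0$. The components of $X$
are open, and by Theorem \ref{top} each contributes a summand $\Z_2$ to
$H^r_c(X)$. So $X$ is connected. It is then compact because $H^0_c(X)\neq0$,
and irreducible by Theorem \ref{top}.
\end{proof}

\begin{definition}
Let an elementary abelian $2$-group $E$ act on a cohomology sphere. A
\textit{weight} of $E$ is a non-zero homomorphism $\chi:E\to\Z_2$ with
$r(\ker\chi)>r(E)$.
\end{definition}

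For a linear action, the weights are the non-trivial characters that occur in
the representation. The next lemma says that they behave in the same way in
general.

\begin{lemma}\label{weights}
Let $X$ be an irreducible cohomology $r$-sphere and let $E\subset\Homeo(X)$ be
an elementary abelian $2$-group.
\begin{enumerate}
\item[(a)] $E$ has at most $r-r(E)\leq r+1$ weights.
\item[(b)] The normalizer of $E$ in $\Homeo(X)$ permutes the weights.
\item[(c)] Only the identity of $E$ lies in the kernel of every weight.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms of the sum \eqref{formula} are non-negative, by Theorem \ref{smith}
for the action of $E$ on $X^H$. The positive terms correspond to the weights,
which gives (a). Part (b) holds because $X^{gHg^{-1}}=gX^H$.

For (c), let $K$ be the intersection of the kernels of the weights, with $K=E$
if there are none. Borel's formula for the action of $E/K$ on $X^K$ is
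\begin{equation*}
r(K)-r(E)=\sum_{H\supseteq K}\bigl(r(H)-r(E)\bigr).
\end{equation*}
This sum contains every non-zero term of \eqref{formula}, so $r(K)=r$. By
irreducibility $X^K=X$, that is, $K=1$.
\end{proof}

The main theorem now follows by counting weights.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho:SL(n,\Z)\to\Homeo(X)$ be the action and let $N$ be its kernel. By
Lemma \ref{irreducible} we may apply Lemma \ref{weights}. In particular, every
elementary abelian $2$-group in the image of $\rho$ has at most $n-1$ weights.
\smallskip

STEP 1: $N$ contains an element of $W$ other than $\pm I$.

Suppose not. The group $W$ permutes the weights of $\rho(D)$, and the abelian
group $D$ fixes them. So $S_n=W/D$ acts on a set with at most $n-1$ elements.
Since $n!>(n-1)!$, some $w\in W$ with permutation $\sigma\neq1$ fixes every
weight. For each $d\in D$ all the weights then vanish on $\rho([w,d])$, so
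$[w,d]\in N$ by Lemma \ref{weights}(c).

Choose $i$ with $j=\sigma(i)\neq i$, and choose $k\neq i,j$. The matrix
\begin{equation*}
[w,d_{ik}]=d_{j\sigma(k)}\,d_{ik}\in N\cap D
\end{equation*}
has the entry $-1$ in place $j$, and in either two or four places altogether.
By our supposition it equals $-I$. Thus $n=4$ and $\rho(W)\cong W/\{\pm I\}$.
By Lemma \ref{four}, $\rho(W)$ contains $(\Z_2)^4$. This group has at most
three weights, so their kernels meet non-trivially, contrary to Lemma
\ref{weights}(c).
\smallskip

STEP 2: $N=SL(n,\Z)$.

The commuting matrices $e_{1n},\dots,e_{n-1,n}$ generate the group $U$ of all
matrices
\begin{equation*}
u(v)=\begin{pmatrix} I & v\\ 0 & 1\end{pmatrix},\qquad v\in\Z^{n-1}.
\end{equation*}
By Step 1 and Lemma \ref{squares}, their squares lie in $N$. So $\rho(U)$ is a
quotient of $(\Z_2)^{n-1}$, and we may regard its weights as non-zero linear
forms on $(\Z_2)^{n-1}$. For $g\in SL(n-1,\Z)$, the matrix
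$\mathrm{diag}(g,1)$ conjugates $u(v)$ to $u(gv)$. Hence the set of weights is
invariant under $SL(n-1,\Z)$.

This group is transitive on the non-zero forms, since any non-zero row vector
mod $2$ can be turned into $(1,\dots,1)$ by adding one entry to others. There
are $2^{n-1}-1>n-1$ such forms, so $\rho(U)$ has no weights. By Lemma
\ref{weights}(c), $\rho(U)$ is trivial. Therefore $N$ contains $e_{1n}$, whose
conjugates generate $SL(n,\Z)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Actions on acyclic manifolds}

The proof above works for every irreducible cohomology $r$-sphere, and it uses
the hypothesis $r<n-1$ only to bound the number of weights by $n-1$. We can
therefore apply it to a one-point compactification, which need not be a
homology manifold. This recovers a second result of \cite{BV}.

\begin{theorem}[Bridson--Vogtmann]
Let $n>2$, and let $M$ be a generalized manifold of dimension $r<n$ with the
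mod $2$ homology of a point. Then every continuous action of $SL(n,\Z)$ on $M$
is trivial.
\end{theorem}

\begin{proof}
We may assume that $r>0$. By Poincar\'e duality \cite[Theorem V.9.2]{Sheaf},
$H^i_c(M)\cong H_{r-i}(M;\Z_2)$. So $M$ is not compact, and its one-point
compactification $X=M\cup\{\infty\}$ is a cohomology $r$-sphere. A proper
closed subset $F$ of $X$ cannot contain $M$, so $H^r_c(F\cap M)=0$ by Theorem
\ref{top}. This group maps onto $H^r(F)$, and hence $X$ is irreducible.

The action extends to $X$ and fixes $\infty$. Thus every elementary abelian
$2$-group $E$ in its image has $r(E)\geq0$, and so has at most $r\leq n-1$
weights by Lemma \ref{weights}(a). Steps 1 and 2 now apply unchanged.
\end{proof}

Irreducibility cannot be dropped. Attach the cone on $S^{n-1}$ to $S^r$ at the
cone point. The result is a cohomology $r$-sphere, and $SL(n,\Z)$ acts on it
faithfully by fixing $S^r$ and coning off the action on rays.

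\end{document}
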